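\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb,algorithm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Minimum Enclosing Ball under Stability:\\ Exact Thresholds and Optimal Sub-linear Time Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An instance of the Minimum Enclosing Ball (MEB) problem in $\mathbb{R}^d$ is stable if deleting a $\beta$ fraction of its points leaves at least $1-\epsilon$ times the optimal radius. Ding gave a $(1+O(\sqrt\epsilon))$-approximation for such instances in time $\tilde O((\frac1{\epsilon\beta}+\frac1{\epsilon^4})d)$. We show that, for $\beta<1/2$, the best ratio achievable in sub-linear time is exactly $\rho=\frac{1+\sqrt{2\epsilon-\epsilon^2}}{1-\epsilon}$. We achieve $(1+\delta)\rho$ in time $O(\frac{d}{\beta\delta(\delta+\sqrt\epsilon)})$, and for small $\epsilon$ and $\beta$ we determine the query complexity up to a constant factor for every $0\le\delta\le1$. We also find the exact threshold when a $\gamma$ fraction of outliers is allowed and $\gamma+2\beta<1$. It is $\rho$ for $\gamma<\beta$, it is $\max\{\rho,\frac{2-\epsilon}{1-\epsilon}\}$ for $\beta\le\gamma<1/2$, and it is infinite for $\gamma\ge1/2$. The previous ratio was $\frac4{1-\epsilon}$. In the middle range we approach the threshold in time $d$ times a polynomial in the parameters. In the first range our running time is exponential in the accuracy parameter, and we prove that it cannot be made polynomial unless $\mathrm{NP}=\mathrm{RP}$.
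\end{abstract}

\section{Introduction}

The {\em Minimum Enclosing Ball (MEB)} problem asks for the smallest ball containing $n$ given points in $\mathbb{R}^d$. In {\em MEB with outliers}, a fraction $\gamma$ of the points may stay uncovered. Both are basic tasks in computational geometry and machine learning. In the worst case neither can be approximated from a small sample, because one unread point can change the answer arbitrarily.

Ding~\cite{D19} showed that this obstacle disappears on {\em stable} instances, where discarding a further $\beta$ fraction of the points leaves at least $1-\epsilon$ times the optimal radius. His main algorithm returns a ball covering all the points, with ratio $1+(4+4\sqrt2)\sqrt\epsilon+O(\epsilon)$, in time $\tilde O((\frac1{\epsilon\beta}+\frac1{\epsilon^4})d)$. A second algorithm, which samples $O(\frac d\beta\log\frac d\beta)$ points, has ratio $1+(2+\sqrt2)\sqrt\epsilon+O(\epsilon)$. With outliers he obtained ratio $\frac4{1-\epsilon}$, with success probability close to $1-\gamma$. This leaves three questions. What is the best ratio that stability allows in sub-linear time? What does it cost? Is a ratio close to $1$ possible with outliers?

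\subsection{Our Main Ideas and Results}

Throughout the paper,
\[
K=\frac1{1-\epsilon},\qquad \rho=K+\sqrt{K^2-1}=1+\sqrt{2\epsilon}+O(\epsilon).
\]

\textbf{MEB.} Ratio $\rho$ can be achieved with a sample whose size does not depend on $n$ (Theorem~\ref{t:exact}), while any smaller ratio requires $\Omega(nd)$ queries to the input matrix (Theorem~\ref{t:ratio}). For ratio $(1+\delta)\rho$ and error probability $\eta$, the number of queries needed is
\begin{equation}\label{e:main}
\Theta\left(\frac d\beta\Big(\min\Big\{d,\ \frac1{\delta(\delta+\sqrt\epsilon)}\Big\}+\log\frac1\eta\Big)\right)
\end{equation}
(Theorems~\ref{t:exact}, \ref{t:fast} and~\ref{t:query}). When the minimum is attained by its second term, this is also our running time. In particular we obtain ratio $1+O(\sqrt\epsilon)$ in time $O(\frac d{\epsilon\beta})$.

The algorithm maintains a weighted mean $c$ and a weighted standard deviation $\sigma$ of the sampled points. The number $\sigma$ is a lower bound on the optimal radius, and it also bounds the distance from $c$ to the optimal center. Stability makes $\sigma$ grow, so there is no need to guess the radius or to solve subproblems.

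\textbf{MEB with outliers.} For $\gamma+2\beta<1$ the threshold is
\begin{equation}\label{e:thr}
\lambda^*=\begin{cases}\rho&\text{if }\gamma<\beta,\\ \max\{\rho,\,1+K\}&\text{if }\beta\le\gamma<1/2,\\ \infty&\text{if }\gamma\ge1/2.\end{cases}
\end{equation}
Every ratio above $\lambda^*$ is achievable in time linear in $d$ and independent of $n$ (Theorem~\ref{t:out}). Every ratio below it needs $\Omega(n)$ queries (Theorem~\ref{t:ratio}). So for small $\epsilon$ the threshold jumps from about $1$ to about $2$ at $\gamma=\beta$. The algorithms rest on a dichotomy: either a small ball covers noticeably more than a $1-\gamma$ fraction of the points, which a sample can verify, or almost all outliers can be filtered out. For $\beta\le\gamma<1/2$ the time is polynomial in the parameters. For $\gamma<\beta$ this is impossible unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{t:hard}).

\textbf{Note} the limits of these results. The lower bound in (\ref{e:main}) assumes $\epsilon\le1/2$, $\beta\le1/64$, $\eta\le 1/4$ and $n$ sufficiently large. We do not determine the threshold for $\gamma+2\beta\ge1$. With outliers, we do not optimize the polynomial factors, which are larger than those of~\cite{D19}.

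\subsection{Related Work}

The closest work is~\cite{D19}, whose model we use. Its later versions~\cite{D21} write $\epsilon^2$ for $\epsilon$, keep the same order of approximation, and treat unstable instances and outliers with an additional pass over the whole input. We know of no earlier lower bound for stable instances.

\textbf{MEB and Frank-Wolfe.} Dimension-free iterative algorithms for MEB go back to~\cite{BHI,BC}. Our update rule is the Frank-Wolfe step with exact line search on the dual problem, as analyzed by Y{\i}ld{\i}r{\i}m~\cite{Y08} and Clarkson~\cite{C10}. We apply it to random points instead of farthest points. Giliberti {\em et al.}~\cite{GHM} recently used mean-variance summaries to show that $2/\sqrt e$ is the threshold for streaming MEB, where every point is read. The algorithm of Clarkson {\em et al.}~\cite{CHW} needs no stability, but its time is at least linear in $n$.

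\textbf{Property testing.} Alon {\em et al.}~\cite{ADPR} test whether most points fit into a ball of given radius, and lower bounds for such tests appear in~\cite{ES,BFH}. There the inputs need not be stable, and no covering ball has to be produced.

\textbf{Outliers.} The algorithms of~\cite{BHI,D20} are bi-criteria: they may discard more than $\gamma n$ points. Variant B in Section~\ref{s:out} builds its candidate centers in their manner. Gao {\em et al.}~\cite{GSSV} prove hardness of approximation without a stability promise.

\section{Definitions and Preliminaries}

The input $P$ is an $n\times d$ matrix whose rows are the points; rows may repeat. A {\em query} reads one entry. Time is measured on a real RAM, except in Theorem~\ref{t:hard}. We write $\Ball(c,r)$ for the closed ball with center $c$ and radius $r$, and $\mu(X)$ for the fraction of the rows lying in $X\subset\mathbb{R}^d$. Samples are drawn from $P$ uniformly and independently.

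\begin{definition}[MEB with Outliers]
Let $\gamma\in[0,1)$ with $\gamma n$ an integer. A ball $B$ is feasible if $\mu(B)\ge1-\gamma$. Let $B^*=\Ball(o,R)$ be a smallest feasible ball; we assume $R>0$. A $\lambda$-approximation is a feasible ball of radius at most $\lambda R$. MEB is the case $\gamma=0$.
\end{definition}

\begin{definition}[Stability~\cite{D19}]
Let $\epsilon\in(0,1)$ and $0<\beta<1-\gamma$. The instance is stable if every ball $B$ with $\mu(B)\ge1-\gamma-\beta$ has radius at least $(1-\epsilon)R=R/K$.
\end{definition}

Let $f(x)=x+\sqrt{x^2-1}$ for $x\ge1$. Then $\rho=f(K)$, and $f^{-1}(\lambda)=\frac12(\lambda+\frac1\lambda)$. For $0\le\delta\le1$ define $\tau=\tau(\delta)$ by $f((1+\tau)K)=(1+\delta)\rho$. Solving, and using $1\le\rho/K\le2$, gives
\[
\tau=\frac{\delta\big(\delta\rho/K+2\sqrt{2\epsilon-\epsilon^2}\big)}{2(1+\delta)}=\Theta\big(\delta(\delta+\sqrt\epsilon)\big),\qquad \tau\le\delta .
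\]
We use the following standard fact (see~\cite{BHI} or~\cite[Lemma 2.1]{GHM}).

\begin{lemma}\label{l:meb}
The MEB $\Ball(c,\sigma)$ of a finite set $S\subset\mathbb{R}^d$ is the MEB of at most $d+1$ of its points. Every ball $\Ball(y,t)\supset S$ satisfies
\begin{equation}\label{e:inv}
\|c-y\|^2+\sigma^2\le t^2 .
\end{equation}
\end{lemma}

\subsection{The Frank-Wolfe Update on Random Points}

We feed points one by one to a pair $(c,\sigma)$. The first point $p$ sets $(c,\sigma)=(p,0)$. A later point $p$ with $\ell=\|p-c\|\le\sigma$ changes nothing. If $\ell>\sigma$, the new pair is
\[
c'=(1-w)c+wp,\qquad \sigma'=\frac{\ell^2+\sigma^2}{2\ell},\qquad\text{where } w=\frac{\ell^2-\sigma^2}{2\ell^2}.
\]
The procedure $\Grow(X,m)$ samples $m$ points and feeds those that lie in $X$.

\begin{lemma}\label{l:fw}
(i) Every ball $\Ball(y,t)$ containing all fed points satisfies (\ref{e:inv}).
(ii) If $k$ of the points fed after the first were at distance at least $s$ from the current center, then $\sigma\ge\frac k{k+2}s$.
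\end{lemma}
\begin{proof}
(i) This holds after the first point. After an update, by induction,
\begin{align*}
\|c'-y\|^2&=(1-w)\|c-y\|^2+w\|p-y\|^2-w(1-w)\ell^2\\
&\le t^2-(1-w)(\sigma^2+w\ell^2)=t^2-\sigma'^2 .
\end{align*}
(ii) The value $\sigma$ never decreases, and $\sigma'$ is increasing in $\ell\ge\sigma$. So if $\frac j{j+2}s\le\sigma<s\le\ell$, then $\sigma'/s\ge\frac12\big(1+\frac{j^2}{(j+2)^2}\big)\ge\frac{j+1}{j+3}$. The claim follows by induction.
\qed\end{proof}

\begin{lemma}\label{l:grow}
Let $s>0$, $\mu(X)\ge b>0$ and $m\ge\frac2b(k+\ln\frac1\eta)$. With probability at least $1-\eta$, $\Grow(X,m)$ either ends with $\sigma\ge\frac k{k+2}s$, or visits a center $c$ with
\begin{equation}\label{e:few}
\mu(\{x\in X:\|x-c\|\ge s\})<b .
\end{equation}
The same holds if points at distance less than $s$ from the current center are skipped.
\end{lemma}
\begin{proof}
Call a draw a success if it is the first point in $X$, or it is in $X$ and at distance at least $s$ from the current center, or a center satisfying (\ref{e:few}) has already been visited. Given the past, each draw succeeds with probability at least $b$. So the number $Z$ of successes has $\E e^{-Z}\le(1-b/2)^m$, and $\Pr[Z\le k]\le e^{k-bm/2}\le\eta$. If $Z>k$ and no visited center satisfies (\ref{e:few}), apply Lemma~\ref{l:fw}(ii).
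\qed\end{proof}

\section{Implication of the Stability Property}

Stability supplies far points, which make $\sigma$ large. A large $\sigma$ then locates the whole optimal ball, including the points that were never sampled.

\begin{theorem}\label{t:stab}
(i) In a stable instance, $\mu(\{x:\|x-c\|\ge R/K\})>\gamma+\beta$ for every $c\in\mathbb{R}^d$.

(ii) If $\Ball(y,t)$ and $(c,\sigma)$ satisfy (\ref{e:inv}) and $t\le\kappa\sigma$, then $\Ball(y,t)\subset\Ball(c,f(\kappa)\sigma)$ and $\sigma\le t$.
\end{theorem}
\begin{proof}
(i) The finitely many input points at distance less than $R/K$ from $c$ lie in a ball of radius less than $R/K$. So their fraction is less than $1-\gamma-\beta$.

(ii) By (\ref{e:inv}), $\sigma\le t$ and $t+\|c-y\|\le t+\sqrt{t^2-\sigma^2}\le f(\kappa)\sigma$.
\qed\end{proof}

\section{Sub-linear Time Algorithms for MEB}

In this section $\gamma=0$ and $P$ is stable. The first algorithm attains the ratio $\rho$ itself. The second comes arbitrarily close with a sample size independent of $d$.

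\subsection{The First Sampling Algorithm}

\begin{algorithm}[h]
\caption{MEB with ratio $\rho$}\label{a:one}
\begin{enumerate}
\item Sample $2(d+1)$ blocks of $b=\big\lceil\frac{(d+1)\ln4+\ln(1/\eta)}{\beta(d+1)}\big\rceil$ points each.
\item Compute the exact MEB $\Ball(c,\sigma)$ of the sample, and return $\Ball(c,\rho\sigma)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:exact}
Algorithm~\ref{a:one} reads $O(\frac1\beta(d+\log\frac1\eta))$ points and returns a $\rho$-approximation with probability at least $1-\eta$.
\end{theorem}
\begin{proof}
We use the block argument of Bousquet {\em et al.}~\cite{BHMZ}. Fix $d+1$ of the blocks. If their MEB has radius less than $R/K$, it misses more than a $\beta$ fraction of $P$. It then contains all the other blocks with probability at most $e^{-\beta(d+1)b}\le\eta4^{-(d+1)}$. There are at most $4^{d+1}$ choices of blocks, and by Lemma~\ref{l:meb} one of them has MEB $\Ball(c,\sigma)$. So $R\le K\sigma$ with probability at least $1-\eta$. Now apply Lemma~\ref{l:meb} and Theorem~\ref{t:stab}(ii) to $B^*$.
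\qed\end{proof}

\subsection{The Second Sampling Algorithm}

\begin{algorithm}[h]
\caption{MEB with ratio $(1+\delta)\rho$}\label{a:two}
\begin{enumerate}
\item Let $k=\lceil2/\tau\rceil$ and $m=\lceil\frac2\beta(k+\ln\frac1\eta)\rceil$.
\item Compute $(c,\sigma)=\Grow(\mathbb{R}^d,m)$, and return $\Ball(c,(1+\delta)\rho\sigma)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:fast}
For $0<\delta\le1$, Algorithm~\ref{a:two} returns a $(1+\delta)\rho$-approximation with probability at least $1-\eta$. It uses $O(d)$ space and time
\[
O\left(\frac d\beta\Big(\frac1{\delta(\delta+\sqrt\epsilon)}+\log\frac1\eta\Big)\right).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:grow} with $s=R/K$ and $b=\beta$. By Theorem~\ref{t:stab}(i), no center satisfies (\ref{e:few}). Hence $R\le(1+\frac2k)K\sigma\le(1+\tau)K\sigma$ with probability at least $1-\eta$. By Lemma~\ref{l:fw}(i) and Theorem~\ref{t:stab}(ii), the returned ball contains $B^*$, and $\sigma\le R$. Each of the $m$ draws takes $O(d)$ time.
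\qed\end{proof}

\section{Lower Bounds}

An algorithm {\em has ratio $\lambda$ and error $\eta$} if it returns a $\lambda$-approximation with probability at least $1-\eta$ on every stable instance. It may be adaptive. We count its queries in the worst case. Runs on different inputs are always compared using the same random bits.

\subsection{The Approximation Ratio}

\begin{theorem}\label{t:ratio}
Fix $\epsilon,\beta,\gamma$ with $\gamma+2\beta<1$, and let $d\ge2$. An algorithm with ratio $\lambda<\lambda^*$ and error $1/4$ makes $\Omega(n)$ queries. If $\lambda<\rho$, it makes $\Omega(nd)$ queries.
\end{theorem}
\begin{proof}
Let $n$ be large, let $b=\lfloor\beta n\rfloor$, and let $q$ be the number of queries. All instances below have $R\le K$, so only balls of radius at most $\lambda K$ matter. We pad the instances to $n$ rows with points that are more than $2\lambda K$ away from each other and from all other points. A relevant ball that covers two or more points contains no padding point.

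\textbf{Case $\lambda<\rho$.} Let $P_0$ have $b+1$ copies each of $e_1$ and $-e_1$, and $(1-\gamma)n-2b-2=\Omega(n)$ copies of the origin. Among the entries $(i,j)$ with row $i$ a copy of the origin and $j\ge2$, choose the one least likely to be read on $P_0$. It is read with probability $O(q/(nd))$. Obtain $P_\pm$ by changing this entry to $\pm\rho$.

The optimal radius of $P_0$ is $1$. That of $P_\pm$ is at most $K$, as the ball $\Ball(\pm\sqrt{K^2-1}\,e_j,K)$ shows. A relevant ball covering $(1-\gamma-\beta)n$ points contains $e_1$ and $-e_1$, so all three instances are stable. A common answer for the three would contain $\pm\rho e_j$ and have radius at most $\lambda<\rho$, which is impossible. Hence $1\le\frac34+O(q/(nd))$.

\textbf{Case $\beta\le\gamma$ and $\lambda<1+K$.} Let $P_1$ have $(1-\gamma)n-b-1$ points at the origin, $b+1$ at $-2e_1$, and $b$ at $2Ke_1$. These are at most $n$ points because $b\le\gamma n$. Obtain $P_2$ by moving one point from $-2e_1$ to $2Ke_1$, choosing the row least likely to be read on $P_1$.

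The optimal radii are $1$ and at most $K$. Each location holds fewer than $(1-\gamma-\beta)n$ points, since $\gamma+2\beta<1$. Distinct locations are at least $2$ apart, so both instances are stable. An answer for $P_1$ contains $-2e_1$ and has radius at most $\lambda<1+K$. An answer for $P_2$ contains $2Ke_1$. No ball does both, so $1\le\frac12+q/(b+1)$.

\textbf{Case $\gamma\ge1/2$.} Take two clusters more than $2\lambda K$ apart, with $(1-\gamma)n$ and $(1-\gamma)n-1$ points. Split each as evenly as possible between two locations at distance $2$. Moving one point from the first cluster to the second exchanges their roles. As in the previous case, both instances are stable and have no common answer, and $q=\Omega(n)$.
\qed\end{proof}

\subsection{The Number of Queries}

\begin{theorem}\label{t:query}
Let $\gamma=0$, $d\ge2$, $\epsilon\le1/2$, $\beta\le1/64$, $\eta\le1/4$ and $0\le\delta\le1$. For all sufficiently large $n$, an algorithm with ratio $\lambda=(1+\delta)\rho$ and error $\eta$ makes
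$\Omega\big(\frac d\beta(\min\{d,\frac1\tau\}+\log\frac1\eta)\big)$
queries. The implied constant is absolute, and $1/0=\infty$.
\end{theorem}

A row has $d$ entries, so the numbers of points read in Theorems~\ref{t:exact} and~\ref{t:fast} are optimal in their respective ranges as well.

\medskip\noindent\textbf{High level idea:} Unread points may lie anywhere in a ball whose center is unknown, so the algorithm must estimate that center accurately. We hide the center in $k$ coordinates. Information about it is carried only by rare nonzero entries, called {\em spikes}. Finding a spike costs about $d/\beta$ queries and yields one linear equation.

\begin{lemma}\label{l:deep}
Suppose that every closed half-space with $z$ on its boundary contains more than $t$ input points at distance $L$ from $z$. Then every ball missing at most $t$ points has radius at least $L$.
\end{lemma}
\begin{proof}
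A ball with center $y$ that misses at most $t$ points contains a point $x$ with $\|x-z\|=L$ and $\langle x-z,z-y\rangle\ge0$. Then $\|x-y\|\ge L$.
\qed\end{proof}

\begin{proof}[\textbf{of Theorem~\ref{t:query}}]
Here $K\le2$ and $\lambda\le8$. Put $\psi=32\beta\le1/2$. We may assume that the number $q$ of queries is bounded independently of $n$, and $o(1)$ refers to $n\to\infty$. In both parts the rows are generated independently. With probability $\psi$ a row gets one spike, with a uniform sign, in a uniformly chosen one of $d'$ designated columns. Its other entries in these columns are zero. Whatever has been read so far, an unread entry is a spike with probability at most $\frac{\psi/d'}{1-\psi}\le2\psi/d'$.

\textbf{The term $\log(1/\eta)$.} Take $d'=d$ and spikes of magnitude $L$. With probability $1-o(1)$, Lemma~\ref{l:deep} applies at the origin with $t=\beta n$, so the instance is stable and $R=L$. The algorithm sees only zeros with probability at least $(1-2\psi/d)^q\ge e^{-4\psi q/d}$. In that event its output is the same for $L=1$ and $L=10$, and it is wrong for one of them. Thus $e^{-4\psi q/d}\le2\eta+o(1)\le\eta^{1/3}$, and $q=\Omega(\frac d\beta\log\frac1\eta)$.

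\textbf{The term $\min\{d,1/\tau\}$.} Let $k=\lfloor\min\{\frac d3,\frac1{20000\tau}\}\rfloor$. If $k<100$, the first part suffices. So let $k\ge100$, and suppose for a contradiction that $q\le kd/(5120\beta)$.

Draw $g\sim N(0,\frac1{8k}I_k)$. Each row of $P$ has the form $(x,y,0)$. Here $x$ is uniform in $\{\pm1\}^k$, the part $y$ consists of $d'=d-k-1\ge d/2$ designated columns, and a spike has magnitude $|3k+2\langle x,g\rangle|^{1/2}$. By Chebyshev's inequality, $\|g\|\le1/2$ with probability at least $1-2/k$. In that case every row with a spike is at distance exactly
\[
L=\sqrt{4k+\|g\|^2}\le\sqrt{5k}
\]
from $z=(g,0,0)$, and all other rows are closer.

For $u\in\mathbb{R}^k$ we have $\E\langle x,u\rangle^4\le3\|u\|^4$. The Paley-Zygmund inequality and symmetry give $\Pr[\langle x,u\rangle\ge\|u\|/2]\ge3/32$. The sign of the spike is independent. So when $\|g\|\le1/2$, each closed half-space with $z$ on its boundary receives a row with a spike with probability at least $\frac3{64}\psi=1.5\beta$. There are finitely many combinations of $x$, spike column and sign, and with probability $1-o(1)$ each occurs at least $0.9$ times as often as expected. Then each such half-space contains at least $1.35\beta n$ rows with a spike. By Lemma~\ref{l:deep}, $P$ is stable with $R=L$.

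Next let $z_\pm=z\pm\sqrt{K^2-1}\,Le_d$, so that $P\subset\Ball(z_\pm,KL)$. For a small $\nu>0$, let $U$ be a finite set of unit vectors such that every unit vector has inner product at least $1-\nu$ with a member of $U$. Choose $|U|$ random rows, and obtain $P_\pm$ by overwriting them with the points $z_\pm+KLu$, $u\in U$. For large $n$, Lemma~\ref{l:deep} shows that $P_\pm$ are stable too. The run on $P$ touches a chosen row with probability $o(1)$. So with probability at least $1-\frac34-\frac2k-o(1)>0.2$, its output $\Ball(c,t)$ is correct for all three instances.

In that event $t\le\lambda L$ and $\|c-z_\pm\|+(1-\nu)KL\le t$. Averaging $\|c-z_+\|^2$ and $\|c-z_-\|^2$ gives
\[
\|c-z\|^2\le\big((\lambda-K+\nu K)^2-K^2+1\big)L^2 .
\]
At $\nu=0$ the right side is $2\lambda K\tau L^2\le160\tau k\le0.008$. We fix $\nu$ so small that it is at most $1/64$. Then the first $k$ coordinates $c'$ of $c$ satisfy
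\begin{equation}\label{e:est}
\Pr\big[\|c'-g\|^2\le1/64\big]>0.2 .
\end{equation}

On the other hand, the run on $P$ finds at most $2\psi q/d'\le k/40$ spikes in expectation. So it finds more than $k/2$ with probability at most $1/20$. Condition on the random bits, the vectors $x$, and the positions and signs of all spikes. The run now depends on $g$ only through the values $\langle x,g\rangle$ of the spikes it finds, and each such $x$ is determined by the earlier values. Given these values, $c'$ is fixed, and the component of $g$ orthogonal to these vectors $x$ is still Gaussian with variance $\frac1{8k}$ in each direction.

For $G\sim N(0,\frac1{8k})$ and any real $a$, we have $\E e^{-4k(G-a)^2}\le2^{-1/2}$. So if at most $k/2$ spikes are found, the conditional expectation of $e^{-4k\|c'-g\|^2}$ is at most $2^{-k/4}$. By Markov's inequality, the probability in (\ref{e:est}) is at most $\frac1{20}+e^{k/16}2^{-k/4}<0.06$, a contradiction.
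\qed\end{proof}

\section{Sub-linear Time Algorithms for MEB with Outliers}\label{s:out}

\begin{theorem}\label{t:out}
Let $0<\gamma<1/2$ and $0<\delta\le1$. On a stable instance, Algorithm~\ref{a:three} returns a $(1+\delta)\Lambda$-approximation with probability at least $1-\eta$. It has two variants.
\begin{enumerate}
\item[A.] Here $\Lambda=\max\{\rho,1+K\}$, and the time is $d\cdot\mathrm{poly}(\frac1\beta,\frac1\delta,\frac1\eta,\frac1{1-2\gamma})$.
\item[B.] Here $\gamma<\beta$ and $\Lambda=\rho$. With $W=\frac2{(\beta-\gamma)\delta\eta}$, the algorithm reads $\mathrm{poly}(W)$ points and takes time $d\cdot W^{O(1/\tau)}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{High level idea:} We first find a ball $B_0$ that is almost feasible. If $B_0$ contains very few points outside $B^*$, we can run Algorithm~\ref{a:two} inside $B_0$ without meeting any of them. Otherwise $B_0\cup B^*$ holds noticeably more than a $1-\gamma$ fraction of the points. We then find a ball whose feasibility can be checked by sampling.

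\medskip\noindent\textbf{Parameters.} Let $\Delta=1-2\gamma$ in variant A and $\Delta=\beta-\gamma$ in variant B. Put
\[
\eta'=\frac\eta{9},\qquad \xi=\tau(\delta/4),\qquad k=\lfloor2/\xi\rfloor+1,\qquad m(b)=\Big\lceil\frac2b\Big(k+\ln\frac1{\eta'}\Big)\Big\rceil,
\]
\[
\phi=\frac{\eta'}{m(\beta/2)},\qquad \theta=\min\Big\{\frac{\xi\phi}{24},\frac\Delta4\Big\},\qquad \zeta=\frac{\eta'}{m(\theta/2)} .
\]
Then $\xi\le\delta/4$, $\frac k{k+2}(1+\xi)>1$, $\zeta\le\theta/2$ and $\theta\le\beta/4$.

\medskip\noindent\textbf{Estimating radii.} Given a list $\mathcal C$ of centers, take a fresh sample of $O(\zeta^{-2}\log(|\mathcal C|/\eta'))$ points. Let $\hat r(c,a)$ be the least radius at which the ball around $c$ contains at least an $a+\zeta/2$ fraction of the sample, or $\infty$ if there is none. By the Dvoretzky-Kiefer-Wolfowitz inequality~\cite{M90}, with probability at least $1-\eta'$ the sample estimates $\mu$ within $\zeta/2$ on all balls centered in $\mathcal C$. Then
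\begin{enumerate}
\item[(E1)] $\mu(\Ball(c,\hat r(c,a)))\ge a$ whenever $\hat r(c,a)$ is finite;
\item[(E2)] $\mu(\Ball(c,r))\ge a+\zeta$ implies $\hat r(c,a)\le r$.
\end{enumerate}

\begin{algorithm}[h]
\caption{MEB with outliers}\label{a:three}
\begin{enumerate}
\item Build a list $\mathcal C_1$ of centers. Let $B_0$, of radius $r_0$, be the smallest of the balls $\Ball(c,\hat r(c,1-\gamma-2\theta))$ with $c\in\mathcal C_1$.
\item Build a list $\mathcal C_2$ from fresh samples. Let $B_+$, of radius $r_+$, be the smallest of the balls $\Ball(c,\hat r(c,1-\gamma))$ with $c\in\mathcal C_1\cup\mathcal C_2$.
\item If $r_+\le(1+\delta/4)^2\Lambda r_0$, return $B_+$.
\item Otherwise compute $(c,\sigma)=\Grow(B_0,m(\beta/2))$, and return $\Ball(c,(1+\delta/4)\rho\sigma)$.
\end{enumerate}
\end{algorithm}

\noindent\textbf{The lists in variant A.} Sample $\lceil\log_2\frac1{\eta'}\rceil$ pivots. For each pivot $p$ let $X_p=\Ball(p,\hat r(p,1-\gamma-\zeta))$. The list $\mathcal C_1$ consists of the pivots and all centers visited by the runs $\Grow(X_p,m(\theta/2))$. The list $\mathcal C_2$ consists of the points $(1-\alpha)p+\alpha q$ for $\lceil\frac{16}{\Delta\xi\phi}\ln\frac1{\eta'}\rceil$ sampled pairs $(p,q)$, where
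\[
\alpha=1-\frac\Lambda{2K}.
\]
We have $0<\alpha\le1/4$. Indeed $\Lambda<2K$, while $1+K\ge\frac32K$ for $K\le2$ and $\rho\ge\frac32K$ for $K\ge2$.

\medskip\noindent\textbf{The lists in variant B.} For each list, sample $m(\theta)$ points and take all centers obtained by feeding a sequence of at most $k$ of them.

\medskip
We prove three lemmas before the theorem. We assume (E1) and (E2) for the at most three lists to which they are applied.

\begin{lemma}\label{l:list}
Fix a ball $X$ of radius $r>0$ with $\mu(X)\ge\theta$. With probability at least $1-\eta'$, a list of variant B contains a center $c$ with $\mu(\Ball(c,(1+\xi)r))\ge\mu(X)-\theta$.
\end{lemma}
\begin{proof}
On the sample of the list, consider the skipping version of $\Grow(X,m(\theta))$ with $s=(1+\xi)r$. By Lemma~\ref{l:fw}(i), $\sigma\le r<\frac k{k+2}s$ throughout. By Lemma~\ref{l:fw}(ii) the run feeds at most $k$ points, so all its centers are in the list. Lemma~\ref{l:grow} with $b=\theta$ gives the required center.
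\qed\end{proof}

\begin{lemma}\label{l:first}
Except with probability $3\eta'$, either $r_0\le(1+\xi)R$, or we are in variant A and $r_+\le2R$.
\end{lemma}
\begin{proof}
In variant B, apply Lemma~\ref{l:list} to $B^*$ and use (E2).

In variant A, some pivot lies in $B^*$ except with probability $\eta'$. Let $p$ be the first such pivot, so that $B^*\subset\Ball(p,2R)$. If $\mu(\Ball(p,2R))\ge1-\gamma+\zeta$, then $r_+\le2R$ by (E2). Suppose not. By (E2), $X_p\subset\Ball(p,2R)$, and therefore $\mu(X_p\setminus B^*)<\zeta$. Except with probability $\zeta m(\theta/2)=\eta'$, the run on $X_p$ feeds only points of $B^*$, and so $\sigma\le R$. Apply Lemma~\ref{l:grow} with $s=(1+\xi)R$ and $b=\theta/2$. Except with probability $\eta'$, the run visits a center $c$ with $\mu(\Ball(c,s))\ge\mu(X_p)-\theta/2\ge1-\gamma-\theta$. Then $r_0\le s$ by (E2).
\qed\end{proof}

\begin{lemma}\label{l:second}
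Suppose that $\mu(B_0\setminus B^*)>\phi$, and in variant B also that $r_0\le(1+\xi)R$. Except with probability $\eta'$, we have $r_+\le(1+\delta/4)^2\Lambda r_0$.
\end{lemma}
\begin{proof}
By (E1), $\mu(B_0)\ge1-\gamma-2\theta$. Hence $R\le Kr_0$ by stability, and $\mu(B_0\cap B^*)\ge1-2\gamma-2\theta$.

\textbf{Variant A.} If $\mu(B_0)\ge1-\gamma+\zeta$, then $r_+\le r_0$ by (E2). Otherwise the set $Y=B^*\setminus B_0$ satisfies
\[
\mu(Y)=\mu(B^*)-\mu(B_0)+\mu(B_0\setminus B^*)\ge\phi-\zeta\ge\phi/2 .
\]
Translate so that $o=0$, and fix $p\in B_0\cap B^*$. Let $q,q'$ be independent uniform input points in $Y$, let $v=\E q$, and put $c_q=(1-\alpha)p+\alpha q$. Then
\begin{align*}
\E\|q'-c_q\|^2&=(1+\alpha^2)\E\|q\|^2+(1-\alpha)^2\|p\|^2-2(1-\alpha)^2\langle p,v\rangle-2\alpha\|v\|^2\\
&\le\big(1+\alpha^2+(1-\alpha)^2\big)R^2+2(1-\alpha)^2R\|v\|-2\alpha\|v\|^2 .
\end{align*}
Since $(1-\alpha)^2\ge2\alpha$, the last expression increases with $\|v\|\in[0,R]$. At $\|v\|=R$ it equals $4(1-\alpha)^2R^2\le\Lambda^2r_0^2$. By Markov's inequality, $q'$ lies in $B_q=\Ball(c_q,(1+\xi)\Lambda r_0)$ with probability at least $1-(1+\xi)^{-2}\ge\xi/2$. So for at least a $\xi/4$ fraction of the points $q$ in $Y$, the ball $B_q$ covers at least a $\xi/4$ fraction of the points in $Y$.

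Moreover $B_q\supset B_0$. Indeed, every point of $B_0$ is at distance at most
\[
2r_0+2\alpha R\le(2+2K-\Lambda)r_0\le\Lambda r_0
\]
from $c_q$, because $\Lambda\ge1+K$. For the points $q$ above we thus have $\mu(B_q)\ge1-\gamma-2\theta+\xi\phi/8\ge1-\gamma+\zeta$. A sampled pair $(p,q)$ is of this kind with probability at least $\frac\Delta2\cdot\frac\xi4\cdot\frac\phi2$. So $\mathcal C_2$ contains such a center except with probability $\eta'$, and (E2) gives $r_+\le(1+\xi)\Lambda r_0$.

\textbf{Variant B.} Let $\Ball(z,s)$ be the MEB of the input points in $B_0\cap B^*$. Their fraction is at least $1-\gamma-\beta$, so $R\le Ks$ and $s\le r_0\le(1+\xi)Ks$. By Lemma~\ref{l:meb} and Theorem~\ref{t:stab}(ii), both $B_0$ and $B^*$ lie in $X=\Ball(z,(1+\delta/4)\rho s)$. Hence $\mu(X)\ge1-\gamma+\phi$. As $\phi-\theta\ge\zeta$, Lemma~\ref{l:list} for $\mathcal C_2$ and (E2) give $r_+\le(1+\xi)(1+\delta/4)\rho r_0$.
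\qed\end{proof}

\begin{proof}[\textbf{of Theorem~\ref{t:out}}]
Suppose that Step 3 returns $B_+$. It is feasible by (E1). By Lemma~\ref{l:first}, either $r_+\le(1+\delta/4)^3\Lambda R\le(1+\delta)\Lambda R$, or we are in variant A and $r_+\le2R\le\Lambda R$.

Suppose that Step 4 is reached. Then $\mu(B_0\setminus B^*)\le\phi$ by Lemma~\ref{l:second}. So, except with probability $\eta'$, only points of $B^*$ are fed. By Theorem~\ref{t:stab}(i), for every $c$ the points of $B_0$ at distance at least $R/K$ from $c$ form a fraction at least $\beta-2\theta\ge\beta/2$ of $P$. Lemma~\ref{l:grow} gives $R\le(1+\xi)K\sigma$, except with probability $\eta'$. By Lemma~\ref{l:fw}(i) and Theorem~\ref{t:stab}(ii), the returned ball contains $B^*$ and has radius at most $(1+\delta/4)\rho R$.

\textbf{Success probability.} The estimates fail with probability at most $3\eta'$, Lemmas~\ref{l:first} and~\ref{l:second} with at most $4\eta'$, and Step 4 with at most $2\eta'$. The total is $\eta$.

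\textbf{Running time.} Since $\xi=\Theta(\tau)=\Omega(\delta^2)$, all sample sizes are polynomial in the stated parameters. So are the list sizes in variant A. In variant B each list has at most $(m(\theta)+1)^k=W^{O(1/\tau)}$ centers. Each center costs $d$ times a polynomial in the parameters.
\qed\end{proof}

The running time of variant B cannot be made polynomial, even for an algorithm that reads the whole input.

\begin{theorem}\label{t:hard}
Fix $C\ge1$ and an integer $J\ge2$. Suppose that a randomized algorithm has ratio $1+C\sqrt\epsilon$ and error $1/4$ on integer instances with $\beta=J\gamma$, where $\epsilon$ and $\gamma$ are part of the input. If it runs in time polynomial in $1/\epsilon$ and the input length in the bit model, then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

Here $1/(\beta-\gamma)\le n$. Taking $\delta=\sqrt\epsilon$ and $C=3$ therefore excludes time $d\cdot\mathrm{poly}(W)$ for variant B. The proof is in Section~\ref{s:hard}.

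\begin{thebibliography}{99}
\bibitem{ADPR} N.~Alon, S.~Dar, M.~Parnas, and D.~Ron. Testing of clustering. {\em SIAM J. Discrete Math.}, 16(3), 2003.
\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. {\em J. Comput. Syst. Sci.}, 54(2), 1997.
\bibitem{BC} M.~B\u{a}doiu and K.~L. Clarkson. Smaller core-sets for balls. In {\em SODA}, 2003.
\bibitem{BHI} M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets. In {\em STOC}, 2002.
\bibitem{BFH} E.~Blais, R.~Ferreira Pinto Jr., and N.~Harms. VC dimension and distribution-free sample-based testing. arXiv:2012.03923.
\bibitem{BHMZ} O.~Bousquet, S.~Hanneke, S.~Moran, and N.~Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. In {\em COLT}, 2020.
\bibitem{C10} K.~L. Clarkson. Coresets, sparse greedy approximation, and the Frank-Wolfe algorithm. {\em ACM Trans. Algorithms}, 6(4), 2010.
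\bibitem{CHW} K.~L. Clarkson, E.~Hazan, and D.~P. Woodruff. Sublinear optimization for machine learning. {\em J. ACM}, 59(5), 2012.
\bibitem{D19} H.~Ding. Minimum enclosing ball revisited: stability and sub-linear time algorithms. arXiv:1904.03796.
\bibitem{D20} H.~Ding. A sub-linear time framework for geometric optimization with outliers in high dimensions. In {\em ESA}, 2020.
\bibitem{D21} H.~Ding. Stability yields sublinear time algorithms for geometric optimization in machine learning. In {\em ESA}, 2021. Extended version: arXiv:2301.02870.
\bibitem{ES} R.~Epstein and S.~Silwal. Property testing of LP-type problems. arXiv:1911.08320.
\bibitem{GSSV} C.~Gao, L.~Shan, V.~Srinivas, and A.~Vijayaraghavan. Computing high-dimensional confidence sets for arbitrary distributions. arXiv:2504.02723.
\bibitem{GHM} J.~Giliberti, M.~Hajiaghayi, and M.~Monemizadeh. Minimum enclosing balls in high dimensions: optimal approximation across models. arXiv:2612.12054.
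\bibitem{GRS} V.~Guruswami, X.~Ren, and S.~Sandeep. Baby PIH: parameterized inapproximability of Min CSP. In {\em CCC}, 2024.
\bibitem{M90} P.~Massart. The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality. {\em Ann. Probab.}, 18(3), 1990.
\bibitem{SA} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. {\em SIAM J. Discrete Math.}, 3(3), 1990.
\bibitem{VV} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. {\em Theoret. Comput. Sci.}, 47, 1986.
\bibitem{Y08} E.~A. Y{\i}ld{\i}r{\i}m. Two algorithms for the minimum enclosing ball problem. {\em SIAM J. Optim.}, 19(3), 2008.
\end{thebibliography}

\section{Proof of Theorem~\ref{t:hard}}\label{s:hard}

By Valiant and Vazirani~\cite{VV}, $\mathrm{NP}=\mathrm{RP}$ follows if we can find, in randomized polynomial time and with constant probability, the satisfying assignment of every 3-CNF formula that has exactly one. Let $z^*\in\{0,1\}^N$ be that assignment. We assume that $N$ is large, and $o(1)$ refers to $N\to\infty$.

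\medskip\noindent\textbf{High level idea:} We build a linear system with hard and soft inequalities, as in~\cite{ABSS}, by repeatedly splitting a fractional assignment according to the value of a hash function. The true assignment never splits, whereas any other fractional assignment splits often and violates many soft inequalities. The construction is in the spirit of lift-and-project~\cite{SA}, and the splitting argument is reminiscent of~\cite{GRS}. We then encode each inequality by two points.

\subsection{The Linear System}

Let $t=6J+6$ and $M=N^2$. Draw $a_1,\dots,a_M$ uniformly from $\{0,1\}^N$.

\begin{lemma}\label{l:hash}
For each constant $c>0$, the following holds with probability $1-o(1)$. If $z\in[-1,2]^N$ has $\ell_\infty$-distance $e\ge N^{-c}$ from $\mathbb{Z}^N$, then at least $M/3$ of the numbers $\langle a_j,z\rangle$ are at distance at least $e/4$ from $\mathbb{Z}$.
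\end{lemma}
\begin{proof}
Fix $z'$ with a coordinate $z'_i$ at distance $e'$ from $\mathbb{Z}$. Flipping the $i$-th bit of $a_j$ changes $\langle a_j,z'\rangle$ by $\pm z'_i$. So $\langle a_j,z'\rangle$ is at distance at least $e'/2$ from $\mathbb{Z}$ with probability at least $1/2$. By Hoeffding's inequality this holds for at least $M/3$ indices, except with probability $e^{-M/18}$. Take a union bound over the $e^{O(N\log N)}$ points $z'$ of a grid of mesh $N^{-c-2}$. Rounding $z$ to the grid changes each inner product by at most $N^{-c-1}$, and $(e-N^{-c-2})/2-N^{-c-1}\ge e/4$.
\qed\end{proof}

A {\em node} of depth $l\le t$ is a sequence $u=(j_1,v_1,\dots,j_l,v_l)$ with $j_i\in\{1,\dots,M\}$ and $v_i\in\{0,\dots,N\}$. Its {\em $j$-children} are the nodes $ujv$, and the {\em leaves} are the nodes of depth $t$. Each node has variables $w_u\in\mathbb{R}$ and $z_u\in\mathbb{R}^N$. Together they form a vector $y\in\mathbb{R}^D$, with $D$ polynomial in $N$. The {\em hard} constraints are as follows, where an equation counts as two inequalities.
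\begin{enumerate}
\item $w_{\rm root}=1$, and the trivial inequality $0\le0$.
\item $0\le z_{u,i}\le w_u\le1$ and $w_u\ge0$ for all $u,i$.
\item For each node $u$ and each clause, the literals of the clause sum to at least $w_u$. The literals are evaluated as $z_{u,i}$ and $w_u-z_{u,i}$.
\item $(w_u,z_u)=\sum_v(w_{ujv},z_{ujv})$ and $\langle a_j,z_{ujv}\rangle=vw_{ujv}$, for all non-leaves $u$ and all $j,v$.
\end{enumerate}
The {\em soft} inequalities are $w_u\le0$ for the leaves $u$.

Define $y^*$ by $(w_u,z_u)=(1,z^*)$ if $v_i=\langle a_{j_i},z^*\rangle$ for all $i\le l$, and $(w_u,z_u)=(0,0)$ otherwise. It satisfies the hard constraints and violates exactly $s=M^t$ soft ones. Call $y$ a {\em $\nu$-solution} if it violates no hard inequality, and at most $(2J+2)s$ soft inequalities, by more than $\nu$.

\begin{lemma}\label{l:unique}
For each constant $c>0$ there is a constant $c'$ such that, with probability $1-o(1)$, every $N^{-c'}$-solution $y$ satisfies $\|y-y^*\|_\infty\le N^{-c}$.
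\end{lemma}
\begin{proof}
Let $\omega_0=N^{-c-10}$, $\omega_{l+1}=\omega_l^3$ and $\nu=\omega_{t+1}$. Assume Lemma~\ref{l:hash} for distances $e\ge\omega_t$, and let $y$ be a $\nu$-solution. Put
\[
\Phi_u=\sum_{i:z_i^*=0}z_{u,i}+\sum_{i:z_i^*=1}(w_u-z_{u,i}).
\]
Each term lies in $[-\nu,w_u+\nu]$, and $|\Phi_u-\sum_v\Phi_{ujv}|\le2N\nu$ for each $j$. Call a node of depth $l$ {\em heavy} if $w_u\ge\omega_l$, and {\em bad} if $\Phi_u\ge2N\omega_l$. A bad node is heavy. For $l<t$ and every $j$, averaging over the $N+1$ children shows that a heavy node has a heavy $j$-child and a bad node has a bad $j$-child.

We claim that a bad node $u$ of depth $l<t$ has two heavy $j$-children for at least $M/3$ indices $j$. The point $\bar z=z_u/w_u$ satisfies the cube and clause inequalities up to an error $\omega_l^2$. We have $\|\bar z-z^*\|_\infty\ge\Phi_u/(Nw_u)\ge\omega_l$. Every other integer point falsifies a clause or lies outside the cube, so its $\ell_\infty$-distance from $\bar z$ is at least $1/4$. By Lemma~\ref{l:hash}, $\langle a_j,\bar z\rangle$ is at distance at least $\omega_l/4$ from $\mathbb{Z}$ for at least $M/3$ indices $j$. Suppose that $ujv_0$ were the only heavy child for such a $j$. Constraint 4 would give
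\[
|\langle a_j,z_u\rangle-v_0w_u|\le\sum_v|v-v_0|\,|w_{ujv}|+(3N+1)\nu\le2N^2\omega_l^3 .
\]
Dividing by $w_u\ge\omega_l$ gives $|\langle a_j,\bar z\rangle-v_0|<\omega_l/4$, a contradiction. This proves the claim.

For a node of depth $l$, choose $j_{l+1},\dots,j_t$ uniformly and count the heavy leaves below it that use these indices. By backward induction, the expected count is at least $1$ for a heavy node and at least $1+(t-l)/3$ for a bad node. A bad root would thus give at least $(2J+3)s$ heavy leaves, which is impossible for a $\nu$-solution. Hence $\Phi_{\rm root}<2N\omega_0$.

Since every $\Phi_u\ge-N\nu$, the value of $\Phi$ grows by at most $(N^2+2N)\nu$ from a node to a child. So every node has $\Phi_u\le3N\omega_0$, and therefore $\|z_u-w_uz^*\|_1\le4N\omega_0$. By constraint 4, each child with $v\ne\langle a_j,z^*\rangle$ then has $|w_{ujv}|\le5N\omega_0$. The remaining $j$-child has weight within $6N^2\omega_0$ of $w_u$. Induction on the depth gives $\|y-y^*\|_\infty\le N^3\omega_0\le N^{-c}$.
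\qed\end{proof}

\subsection{From Inequalities to Points}

Write each inequality as $\langle g,y\rangle\le h$ with integer data. Let $A$ be a polynomially bounded integer with $\|g\|\le A$ and $|h|\le A$ for all of them. By Lemma~\ref{l:unique} we can choose the following inverse polynomials in $N$, in this order:
\begin{itemize}
\item $\nu_1$, such that all $\nu_1$-solutions are within $1/3$ of $y^*$ in $\ell_\infty$;
\item $\phi$, such that $6CA\sqrt{2D\phi}\le\nu_1/2$;
\item $\nu_2\le\nu_1$, such that all $\nu_2$-solutions are within $\phi$ of $y^*$ in $\ell_\infty$.
\end{itemize}
Put $T=\lceil D/\nu_2\rceil$, $Z=4T^2A^2$ and $\epsilon=2D\phi/Z$.

For each inequality, $Z-2Th-T^2\|g\|^2$ is a polynomially bounded positive integer. By Lagrange's four-square theorem it equals $\|m\|^2$ for some $m\in\mathbb{Z}^4$, which we find by exhaustive search. Create the two points $(-Tg,\pm m)\in\mathbb{Z}^{D+4}$. Include them once for a soft inequality, and $(2J+2)s+1$ times for a hard one. Let $n$ be the total number of points, and set $\gamma=2s/n$ and $\beta=J\gamma$. Both $n$ and $1/\epsilon$ are polynomial in $N$.

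The mean squared distance from a center $(y,y')$ to the two points is
\[
Z+\|y\|^2+\|y'\|^2+2T(\langle g,y\rangle-h),
\]
and the two distances are equal when $y'=0$. Using the center $(y^*,0)$, we get $R^2\le Z+\|y^*\|^2\le Z+D$. Conversely, suppose that a ball with center $(y,y')$ and radius $r$ misses at most $(\gamma+\beta)n=(2J+2)s$ points. Then
\begin{equation}\label{e:nu}
y\text{ is a $\nu$-solution for }\ \nu=\frac{r^2-Z-\|y\|^2}{2T}.
\end{equation}
The trivial inequality forces $\nu\ge0$. In particular $R^2\ge Z$.

\textbf{The instance is stable.} If such a ball has $r\le R$, then $\nu\le D/(2T)\le\nu_2$. So $\|y-y^*\|_\infty\le\phi$, and
\[
r^2\ge Z+\|y\|^2\ge Z+\|y^*\|^2-2D\phi\ge(1-\epsilon)R^2 .
\]
Hence $r\ge(1-\epsilon)R$.

\textbf{An approximation reveals $z^*$.} Let $\delta=C\sqrt\epsilon\le1$. A $(1+\delta)$-approximation has $r^2\le(1+3\delta)(Z+D)\le Z+D+6\delta Z$. By (\ref{e:nu}), its center gives a $\nu$-solution with
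\[
\nu\le\frac D{2T}+\frac{3\delta Z}T=\frac D{2T}+6CA\sqrt{2D\phi}\le\nu_1 .
\]
Rounding $z_{\rm root}$ therefore yields $z^*$, with probability at least $3/4-o(1)$. This proves Theorem~\ref{t:hard}.
\qed

\end{document}
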